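\documentclass[a4paper,12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{{\bf Definable Inapproximability: \\ A Proof without Duplicator}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\FPC}{\ensuremath{\mathrm{FPC}}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\prob}[1]{\textnormal{\textsc{#1}}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\vect}[1]{\overline{#1}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}

\begin{document}

\maketitle

\begin{abstract}
Atserias and Dawar proved that first-order logic with counting needs
linearly many variables to tell satisfiable \prob{3XOR} instances from
those that are not $(1/2+\epsilon)$-satisfiable. We give a short,
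self-contained proof of this theorem that uses no pebble games, no
local consistency and no proof complexity. We regard the truth value of
a formula as a polynomial in the right-hand sides of the equations. One
induction on formulas shows that symmetry keeps its degree low, and for
a sentence the same symmetry makes it constant. The optimal gap for
\prob{3SAT} follows in the same way.
\end{abstract}

\section{Introduction}

A random assignment satisfies, on average, half of the equations of a
\prob{3XOR} instance and seven eighths of the clauses of a \prob{3SAT}
instance. H{\aa}stad~\cite{Hastad} showed that improving on either
approximation ratio by a constant is \NP-hard. Atserias and
Dawar~\cite{AD} found an unconditional counterpart of this for
fixed-point logic with counting,~\FPC. Their main
theorem~\cite[Thm.~8]{AD} concerns~$C^k$, the $k$-variable logic with
counting quantifiers. It says that, on structures of size~$N$ and for
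any~$k=o(N)$, this logic cannot separate the satisfiable \prob{3XOR}
instances from those that are not $(1/2+\epsilon)$-satisfiable. Their
\FPC{} lower bounds for \prob{3SAT} and vertex cover are obtained from
this theorem by reductions, as are the later ones of Dawar and
Moln\'ar~\cite{DM} for $2$-to-$2$ games and graph colouring.

The hard instances are easy to describe. One takes a system of
equations on an expander and doubles each variable, in the manner
of~\cite{CFI,ABD}. The work lies in showing that~$C^k$ cannot tell a
random right-hand side from the zero one. In~\cite{AD} this takes a
chain of translations. Expansion gives a lower bound on resolution
width, by a theorem of Ben-Sasson and Wigderson~\cite{BW}. Width gives
a strategy in the existential pebble game on a CNF formula, by a
theorem of Atserias and Dalmau~\cite{ADal}. The strategy is moved from
the formula to the equations, and from there to the bijective game on
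the doubled systems. Finally, Hella's theorem~\cite{Hella} leads from
that game to the logic. One can shorten the chain by playing directly
on the equations, as is usual in work on the Weisfeiler-Leman
algorithm~\cite{BN,GLN,LV}. Even then one has to define a family of
partial assignments, prove that its members can be extended, lift them
to bijections, and pass from the game to the logic.

We replace the whole chain by one induction on formulas. Rather than
compare two instances, we let the right-hand side~$b$ vary. The truth
value of a formula at a fixed tuple is then a polynomial in the
signs~$(-1)^{b_i}$. This polynomial is unchanged by any symmetry of the
construction that fixes the tuple. On an expander, that rules out every
degree in an interval~$(r,2r]$. Now, connectives and counting
quantifiers can be computed by sums and binary products. A sum does not
raise the degree and a product at most doubles it, so the degree never
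gets across the interval. A sentence is unchanged by \emph{all} the
symmetries, and the only such polynomials of degree at most~$r$ are the
constants. No partial assignment or strategy is ever constructed.

Several ingredients are borrowed. The doubled instances and the
estimate of their optimum are those of~\cite{AD}. The expansion of
random triples is a standard calculation (see~\cite{CS,BW}). That a
derivation cannot cross a range of sizes excluded by expansion is the
idea behind the lower bounds of Ben-Sasson and Wigderson~\cite{BW},
Grigoriev~\cite{Grigoriev} and Schoenebeck~\cite{Schoenebeck}. Degree
bounds of that kind were carried over to graph isomorphism, by way of
algebraic proof systems, in~\cite{OWWZ,BG}. Treating counting
quantifiers by interpolation is a device used by
Dvo\v{r}\'ak~\cite{Dvorak} for homomorphism counts. What is new, to our
knowledge, is to apply the degree argument to the truth values
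themselves. Their invariance under isomorphism then does the work of
both the proof system and the games.

We recover the \prob{3XOR} theorem at full strength: with perfect
completeness, soundness~$1/2+\epsilon$ and a linear number of
variables, and in both of the encodings used in~\cite{AD}. The only
result quoted in the proof is Hoeffding's inequality. The same lemma
gives the ratio~$7/8$ for \prob{3SAT} and the ratio~$7/6$ for vertex
cover, with no need for logical interpretations. We do not revisit the
long-code reductions in~\cite{AD}, such as the one that gives the
ratio~$1.36$ for vertex cover. They use only the statement of the
\prob{3XOR} theorem.

\section{Preliminaries}

\subsection{Logics}

Structures are finite, non-empty and relational. The formulas of~$C^k$
are built from atomic formulas in the variables~$y_1,\ldots,y_k$,
including equalities, by means of~$\neg$, $\wedge$ and the
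quantifiers~$\exists^{\geq t}y_j$ (``for at least~$t$ values
of~$y_j$''). Two structures are \emph{$C^k$-equivalent} if they satisfy
the same sentences of~$C^k$. For a function~$k=k(N)$, two disjoint
classes are \emph{$C^k$-separable} if, for every~$N$, there is no pair
of $C^{k(N)}$-equivalent structures, one from each class, with at
most~$N$ elements each.

The logic \FPC{} is needed only for Corollary~\ref{cor:fpc}. There we
use the standard fact that each closed numerical term of \FPC{} has,
for some constant~$k$, equal values on $C^k$-equivalent structures
(see~\cite{Otto}).

\subsection{Polynomials and probability}

For~$T\subseteq[m]=\{1,\ldots,m\}$ and~$b\in\FF^m$,
let~$\chi_T(b)=\prod_{i\in T}(-1)^{b_i}$. These~$2^m$ functions are
pairwise orthogonal, so every~$f:\FF^m\to\RR$ is a linear combination
of them in exactly one way. We say that~$\chi_T$ \emph{occurs} in~$f$
if its coefficient is non-zero. The \emph{degree} of~$f$ is the
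largest~$|T|$ for which~$\chi_T$ occurs in~$f$, and is~$0$ if~$f=0$. A
function of at most two coordinates has degree at most two. Since
$\chi_T\chi_{T'}=\chi_{T\triangle T'}$, we have
$\deg(fg)\leq\deg f+\deg g$.

Hoeffding's inequality~\cite{Hoeffding} states that the average of~$m$
independent $[0,1]$-valued random variables exceeds its expectation
by~$\epsilon>0$ or more with probability at most~$\exp(-2\epsilon^2m)$.

\section{The Optimal Gaps}

We first describe a family of instances, indexed by right-hand sides.
We then prove that~$C^k$ cannot distinguish between any two of its
members, and finally pick two members whose optima are far apart.

\subsection{Systems of equations}

An instance of \prob{3XOR} is a multiset of equations~$x+y+z=d$
over~$\FF$, and an instance of \prob{3SAT} is a multiset of clauses.
Each constraint has three distinct variables, listed in order. An
instance is \emph{$s$-satisfiable} if some assignment satisfies at
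least a fraction~$s$ of its constraints.

There are two encodings of instances as structures in~\cite{AD}, and
our results hold for both. In the first, the elements are the variables
and the constraints. Three binary relations link each constraint to its
first, second and third variable, and unary relations record its
\emph{type}, that is, its right-hand side or its pattern of negations.
In the second, the elements are the variables alone, and the
constraints of each type form a ternary relation.

Let~$V$ be the union of three disjoint sets~$V_1,V_2,V_3$ of~$n$
\emph{points} each, and let $H=(e_1,\ldots,e_m)$ be a list of triples
from~$V_1\times V_2\times V_3$. For~$T\subseteq[m]$, let~$\partial T$
be the set of points that lie in~$e_i$ for an odd number of
indices~$i\in T$. We call~$H$ \emph{$r$-expanding} if
\[
  |T|\leq 3\,|\partial T| \qquad\text{whenever } |T|\leq r.
\]
If~$r\geq2$, this implies that the triples are distinct.

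For~$b\in\FF^m$, the \prob{3XOR} instance~$I_b$ has two
variables~$x_v^0$ and~$x_v^1$ for each point~$v$. For each
triple~$e_i=(v_1,v_2,v_3)$ and each~$a\in\FF^3$, it has the equation
\[
  x_{v_1}^{a_1}+x_{v_2}^{a_2}+x_{v_3}^{a_3}=b_i+a_1+a_2+a_3,
\]
which we name~$(i,a)$. Thus there are~$6n$ variables and~$8m$
equations, and their names do not depend on~$b$. The instance~$I_0$ is
satisfied by the assignment~$x_v^d\mapsto d$.

\subsection{Degree bound}

For~$v\in V$, write~$b^v$ for the result of flipping~$b_i$ at every~$i$
such that~$v$ lies in~$e_i$. Consider a family~$(\Bb_b)_{b\in\FF^m}$ of
structures with a common vocabulary and a common universe~$U$. We call
the family \emph{local} if the following hold:
\begin{enumerate}\itemsep=0pt
\item whether a given tuple belongs to a given relation of~$\Bb_b$
  depends on at most two coordinates of~$b$;
\item for each~$v\in V$ there is a permutation~$\pi_v$ of~$U$ that is,
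  for every~$b$, an isomorphism from~$\Bb_b$ to~$\Bb_{b^v}$;
\item each element of~$U$ is moved by~$\pi_v$ for at most three
  points~$v$.
\end{enumerate}

\begin{lemma}\label{lem:local}
If the triples of~$H$ are distinct, then the family~$(I_b)$ is local in
both encodings.
\end{lemma}

\begin{proof}
The left-hand side of~$(i,a)$ is independent of~$b$ and is shared with
no other equation, and its type depends only on~$b_i$. This gives
condition~1, and also shows that the second encoding loses no
multiplicities. Let~$\pi_v$ exchange~$x_v^0$ and~$x_v^1$. If~$v$ is the
$j$th point of~$e_i$, let it also send~$(i,a)$ to~$(i,a')$, where~$a'$
is~$a$ with~$a_j$ flipped. Let it fix everything else. This respects
left-hand sides. It respects right-hand sides because the flips
of~$a_j$ and~$b_i$ cancel. Each variable is moved by one of
the~$\pi_v$, and each equation by three.
\end{proof}

The next lemma is the heart of the proof.

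\begin{lemma}\label{lem:degree}
If~$k\geq1$ and~$H$ is $18k$-expanding, then all members of a local
family are $C^k$-equivalent.
\end{lemma}

\begin{proof}
Call~$f:\FF^m\to\RR$ \emph{$v$-invariant} if~$f(b^v)=f(b)$ for all~$b$.
For~$S\subseteq V$, let~$R_S$ be the set of functions of degree at
most~$9k$ that are $v$-invariant for every~$v\notin S$. This is a
vector space that contains the constants.

\begin{claim}\label{claim:ring}
If~$|S|\leq3k$, then~$R_S$ is closed under products. Moreover, every
function in~$R_\emptyset$ is constant.
\end{claim}

\begin{proof}
Let~$f,g\in R_S$ and suppose that~$\chi_T$ occurs in~$fg$, so
that~$|T|\leq18k$. Replacing~$b$ by~$b^v$ negates the coefficient
of~$\chi_T$ if~$v\in\partial T$, but leaves~$fg$ unchanged
if~$v\notin S$. Hence~$\partial T\subseteq S$, and expansion gives
\[
  |T|\leq 3\,|\partial T|\leq 3\,|S|\leq 9k.
\]
Thus~$fg\in R_S$. For~$S=\emptyset$ and~$g=1$, the same inequalities
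give~$T=\emptyset$.
\end{proof}

For a formula~$\phi$ of~$C^k$ and a tuple~$\vect u\in U^k$,
let~$f_{\phi,\vect u}(b)$ be~$1$ if~$\Bb_b\models\phi[\vect u]$ and~$0$
otherwise. Let~$S(\vect u)$ be the set of points~$v$ such that~$\pi_v$
moves some entry of~$\vect u$. It has at most~$3k$ elements, by
condition~3. We show by induction on~$\phi$ that
\[
  f_{\phi,\vect u}\in R_{S(\vect u)}
  \qquad\text{for every }\vect u\in U^k.
\]

If~$\phi$ is atomic, the degree is at most two by condition~1.
For~$v\notin S(\vect u)$, the function is $v$-invariant because~$\pi_v$
is an isomorphism from~$\Bb_b$ to~$\Bb_{b^v}$ that fixes~$\vect u$.
Negation and conjunction correspond to the operations~$1-f$ and~$fg$,
under which~$R_{S(\vect u)}$ is closed.

Suppose that~$\phi$ is~$\exists^{\geq t}y_j\,\psi$. The number of
witnesses in~$\Bb_b$ is
\[
  h(b)=\sum_{w\in U} f_{\psi,\vect u[j/w]}(b),
\]
where~$\vect u[j/w]$ is~$\vect u$ with its $j$th entry replaced by~$w$.
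By induction each summand has degree at most~$9k$, and so has~$h$.
For~$v\notin S(\vect u)$, the isomorphism~$\pi_v$ fixes~$\vect u$, so it
maps the witnesses in~$\Bb_b$ bijectively onto those in~$\Bb_{b^v}$.
Therefore~$h\in R_{S(\vect u)}$. Choose a real polynomial~$p$ that,
on~$\{0,\ldots,|U|\}$, is~$0$ below~$t$ and~$1$ from~$t$ onwards.
Then~$f_{\phi,\vect u}=p(h)$, which lies in~$R_{S(\vect u)}$ by
Claim~\ref{claim:ring}. This completes the induction.

Finally, let~$\phi$ be a sentence. We have shown that its truth value
has degree at most~$9k$. It is $v$-invariant for \emph{every}~$v$,
since~$\Bb_b$ and~$\Bb_{b^v}$ are isomorphic. So it lies
in~$R_\emptyset$, and is constant.
\end{proof}

\subsection{Gap construction}

It remains to choose~$b$ and~$H$. Each choice takes one union bound.

\begin{lemma}\label{lem:far}
If~$\epsilon>0$ and~$m\geq3n/\epsilon^2$, then for every~$H$ there is
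a~$b$ such that~$I_b$ is not $(1/2+\epsilon)$-satisfiable.
\end{lemma}

\begin{proof}
Fix an assignment and choose~$b$ uniformly at random. Let~$Y_i$ be the
fraction of the eight equations~$(i,a)$ that are satisfied. It depends
only on~$b_i$, and flipping~$b_i$ turns it into~$1-Y_i$. So the~$Y_i$
are independent with mean~$1/2$. By Hoeffding's inequality, their
average reaches~$1/2+\epsilon$ with probability at
most~$\exp(-6n)<2^{-6n}$. There are only~$2^{6n}$ assignments.
\end{proof}

\begin{lemma}\label{lem:expand}
For all positive integers~$c$ and~$n$, there is an
$\alpha n$-expanding list of~$m=cn$ triples, where~$\alpha=(48c)^{-3}$.
\end{lemma}

\begin{proof}
Choose the triples independently and uniformly. Fix~$T\subseteq[m]$ of
size~$t$, with~$1\leq t\leq\alpha n$, and reveal the~$3t$ entries of
its triples one by one. Call an entry a \emph{repeat} if it equals an
earlier one. Whatever has been revealed so far, the next entry is a
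repeat with probability at most~$t/n$. A repeat lowers the number of
points seen an odd number of times by at most one, and any other entry
raises it by one. With~$\rho$ repeats we therefore
have~$|\partial T|\geq3t-2\rho$, so~$|\partial T|<t/3$
requires~$\rho>4t/3$.

There are at most~$2^{3t}$ choices for the positions of the repeats,
and at most~$(3cn/t)^t$ choices for~$T$. Hence the probability that
some set of size~$t$ violates expansion is at most
\[
  \Bigl(\frac{3cn}{t}\Bigr)^{t}\,2^{3t}\,\Bigl(\frac tn\Bigr)^{4t/3}
  =\Bigl(24c\,(t/n)^{1/3}\Bigr)^{t}\leq 2^{-t}.
\]
The sum of these bounds over~$1\leq t\leq\alpha n$ is less than~$1$.
\end{proof}

Putting the lemmas together gives Theorems~8 and~9 of~\cite{AD}.

\begin{theorem}\label{thm:xor}
Let~$\epsilon>0$ and~$k(N)=o(N)$. In either encoding, the satisfiable
\prob{3XOR} instances are not $C^k$-separable from those that are not
$(1/2+\epsilon)$-satisfiable.
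\end{theorem}

\begin{proof}
Let~$c=\lceil3/\epsilon^2\rceil$ and~$\alpha=(48c)^{-3}$. Given~$N$,
put~$n=\lfloor N/(38c)\rfloor$ and~$\ell=\lfloor\alpha n/18\rfloor$.
As~$\ell$ grows linearly with~$N$, we have~$\ell\geq\max\{1,k(N)\}$ for
all large~$N$. Take~$H$ from Lemma~\ref{lem:expand} and~$b$ from
Lemma~\ref{lem:far}. Then~$I_0$ is satisfiable,~$I_b$ is not
$(1/2+\epsilon)$-satisfiable, and each has at most~$6n+8cn\leq N$
elements. Since~$H$ is $18\ell$-expanding, they are $C^\ell$-equivalent
by Lemmas~\ref{lem:local} and~\ref{lem:degree}.
\end{proof}

\begin{theorem}\label{thm:sat}
Let~$\epsilon>0$ and~$k(N)=o(N)$. In either encoding, the satisfiable
\prob{3SAT} instances are not $C^k$-separable from those that are not
$(7/8+\epsilon)$-satisfiable.
\end{theorem}

\begin{proof}
Keep~$H$ and the parameters of the previous proof. For every~$b$,
form~$J_b$ from~$I_b$ by replacing each equation~$q$ by four
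clauses~$(q,1),\ldots,(q,4)$. The clause~$(q,j)$ forbids the $j$th
triple of values, in lexicographic order, that violates~$q$. Each~$J_b$
has at most~$6n+32cn\leq N$ elements.

The clauses that come from~$e_i$ depend only on~$b_i$. As~$\pi_v$
preserves right-hand sides and the order of the variables in an
equation, setting~$\pi_v(q,j)=(\pi_v(q),j)$ gives an isomorphism
from~$J_b$ to~$J_{b^v}$. So the family~$(J_b)$ is local, and its
members are $C^\ell$-equivalent by Lemma~\ref{lem:degree}. An
assignment that satisfies a fraction~$s$ of~$I_b$ satisfies exactly a
fraction~$3/4+s/4$ of~$J_b$. Thus~$J_0$ is satisfiable while, for
the~$b$ of Lemma~\ref{lem:far}, the instance~$J_b$ is not
$(7/8+\epsilon)$-satisfiable.
\end{proof}

A numerical term \emph{$\delta$-approximates} a maximization problem if
its value lies between~$\delta m^*$ and~$m^*$ on every instance with
optimum~$m^*$.

\begin{corollary}\label{cor:fpc}
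Let~$\epsilon>0$. No term of \FPC{} $(1/2+\epsilon)$-approximates
\prob{MAX 3XOR}, and none $(7/8+\epsilon)$-approximates
\prob{MAX 3SAT}.
\end{corollary}

\begin{proof}
The instances~$I_0$ and~$I_b$ in the proof of Theorem~\ref{thm:xor}
both have~$8m$ equations. A term of the first kind would be at
least~$(1/2+\epsilon)\cdot 8m$ on~$I_0$ and smaller than that on~$I_b$.
But its two values are equal once~$\ell$ is large enough. For
\prob{MAX 3SAT}, argue in the same way with~$J_0$ and~$J_b$.
\end{proof}

\section{Vertex Cover}

Lemma~\ref{lem:degree} applies just as directly to the graphs of Feige
et al.~\cite{FGLSS}, and yields Corollary~18 of~\cite{AD}. The
\emph{cover density} of a graph is the least fraction of its vertices
that meets every edge.

\begin{corollary}
Let~$0<\epsilon<1/8$ and~$k(N)=o(N)$. The graphs of cover density at
most~$3/4$ are not $C^k$-separable from those of cover density at
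least~$7/8-\epsilon$.
\end{corollary}

\begin{proof}
With the same~$H$ and parameters, let~$G_b$ have~$32m\leq N$
vertices~$(q,j)$, where~$(q,j)$ now stands for the $j$th assignment to
the three variables of~$q$ that satisfies~$q$. Join two vertices if
they give different values to some variable. Each adjacency depends on
at most two coordinates of~$b$, and~$(q,j)\mapsto(\pi_v(q),j)$ is an
isomorphism from~$G_b$ to~$G_{b^v}$. So the family is local and its
members are $C^\ell$-equivalent.

An independent set is a consistent choice of satisfying assignments for
distinct equations. Hence the cover density of~$G_b$ is~$1-s/4$,
where~$s$ is the largest fraction of~$I_b$ that can be satisfied. This
is~$3/4$ for~$b=0$, and exceeds~$7/8-\epsilon$ for the~$b$ of
Lemma~\ref{lem:far}.
\end{proof}

\section{Conclusions}

The optimal definability gap for \prob{3XOR} rests on one closure
property: over an expander, the low-degree functions that are invariant
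outside a fixed small set of points form a ring. The constants in the
definition of a local family are not important. If both ``two'' and
``three'' are replaced by a positive integer~$D$, the proof of
Lemma~\ref{lem:degree} goes through for $6Dk$-expanding lists, with
degree bound~$3Dk$. To carry the gap along a reduction, it is therefore
enough to check that the outputs form a local family in this wider
sense. The choice of~$H$ and~$b$ is still probabilistic, and it would
be interesting to have explicit instances with an equally short
analysis.

\end{document}
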